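\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Linear Coordinates and Relative Oscillation]{Linear Coordinates and a
Short Proof of the Kr\"uger--Teschl Oscillation Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


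\begin{abstract}
We give a short proof of the Kr\"uger--Teschl criterion for relative oscillation
of Sturm--Liouville operators at an edge of the essential spectrum. An explicit
linear substitution turns the perturbed equation into $X''=VX$ up to small errors,
where $V$ is the averaged perturbation plus $\frac14$. The two halves of the
criterion are then read off from the signs of two quadratic forms.

Repeating Euler's substitution yields the logarithmic refinements of the criterion.
For these we add a rate to the admissibility conditions, and we show by examples
that they fail without one.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the question whether a perturbation $\tau_1$ of a
Sturm--Liouville expression
\[
\tau_0=\frac1r\Big(-\frac{d}{dx}p_0\frac{d}{dx}+q_0\Big)
\quad\text{on}\quad (a,\infty)
\]
is relatively oscillatory at an edge $E$ of the essential spectrum, that is, whether
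the numbers of zeros of solutions of $\tau_0u=Eu$ and $\tau_1u=Eu$ drift apart.
This property governs the accumulation of eigenvalues at $E$, see \cite{kt2}.

The model result is Kneser's \cite{kn}: $-u''+\mu x^{-2}u=0$ is oscillatory for
$\mu<-\frac14$ and nonoscillatory for $\mu>-\frac14$. Logarithmic refinements are
due to Weber \cite{wbr}, Hartman \cite{hrt}, and Hille \cite{hl}, and Gesztesy and
\"Unal \cite{gu} carried them over to the bottom of the spectrum of a general
background. Gaps of periodic and almost periodic operators were treated by
Rofe-Beketov (see \cite{rb,rbk}). Schmidt \cite{kms1,kms} found a new proof in the
periodic case, together with the first logarithmic correction. Kr\"uger and Teschl
\cite{kt} joined these two lines of work in one averaged criterion,
\cite[Thm.~2.8]{kt}, which allows perturbations of both $p_0$ and $q_0$ with no
condition on their signs.

Their proof develops Schmidt's method and has four stages. They introduce
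Rofe-Beketov's angle (Lemmas~4.2 and~4.3 of \cite{kt}) and pass to a second angle by
a Kepler transformation (Lemma~4.6). They show that the moving average of this angle
approximately solves an averaged nonlinear equation (Lemma~5.3, Corollary~5.4).
Finally, they analyze that equation through model equations and sub- and
supersolutions (Lemma~5.1, Corollary~5.2, Lemma~4.7). The later work on quasiperiodic
operators \cite{kr} and on Dirac operators \cite{st} relies on the same steps, and
we know of no other proof of the general criterion.

Our proof stays with the linear equation and averages only its coefficient. We write
down coordinates $(X,Y)$ in which, with $s$ a new time variable and up to small
errors,
\[
\frac{dX}{ds}=Y,\qquad \frac{dY}{ds}=VX,
\]
and the two hypotheses of the criterion say that $V$ stays above a positive constant
or below a negative one. In the first case $XY$ increases, at the rate $Y^2+VX^2$,
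so the solution ends up in one quadrant. In the second case the angular momentum
$VX^2-Y^2$ is negative definite, so the solution keeps turning. No nonlinear
equation has to be averaged or solved, and no comparison theorem or earlier
oscillation criterion is needed.

The individual devices have a history. Our first pair of coordinates is the linear
counterpart of the angles of Rofe-Beketov and Schmidt as used in \cite{kt}. Removing
an oscillating coefficient by a substitution close to the identity is standard in
asymptotic integration, see Harris and Lutz \cite{hlu}. It is akin to adding an
integral of the potential to a Riccati variable, as in \cite{hl}; for classical
oscillation with coefficients having mean values, see also \cite{hmv}. Euler's
substitution, its iteration, and the monotonicity of $XX'$ for $X''=VX$, $V>0$, are
classical. The contribution here is to combine them so that they apply inside a gap.

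\section{Main results}
\label{sec:res}

We first state the criterion and then its refinements. The proofs are in
Section~\ref{sec:proof}. Statements from \cite{kt} are quoted and numbered as in the
arXiv version. Let
\begin{equation}
\tau_j=\frac1r\Big(-\frac{d}{dx}p_j\frac{d}{dx}+q_j\Big),\quad j=0,1,\qquad
\Delta p=\frac1{p_0}-\frac1{p_1},\quad \Delta q=q_1-q_0,
\end{equation}
where $p_j,r>0$, $q_j$ is real, and $p_j^{-1},q_j,r$ are integrable on every bounded
subinterval of $(a,\infty)$. Solutions are real and nontrivial, and absolute
continuity is meant locally. The symbols $O$ and $o$ refer to $x\to\infty$, and null
sets are ignored. To solutions $u_0,v_0$ of $\tau_0u=Eu$ and $u_1$ of $\tau_1u=Eu$
we attach the vectors
\[
\bu=(u_0,p_0u_0'),\qquad \bv=(v_0,p_0v_0'),\qquad \by=(u_1,p_1u_1').
\]
Wronskians are determinants of these vectors, e.g., $W(u_0,u_1)=\det(\bu,\by)$.
One calls $\tau_1-E$ \emph{relatively nonoscillatory} with respect to $\tau_0-E$ if
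the numbers of zeros of $u_0$ and $u_1$ in $(a,x)$ differ by $O(1)$, and
\emph{relatively oscillatory} if they do not.

\begin{definition}[{\cite[Def.~2.7]{kt}}]\label{def:adm}
An edge $E$ of the essential spectrum of $\tau_0$ is admissible if there are
\begin{itemize}
\item solutions $u_0,v_0$ of $\tau_0u=Eu$ with $u_0$ minimal and $W(u_0,v_0)=1$,
\item a function $\alpha>0$, and
\item an absolutely continuous function $\beta$ without zeros, with
$\rho=\beta'/\beta>0$,
\end{itemize}
such that $\bu=O(\alpha)$ and
\begin{equation}\label{eq:eps}
\eps:=\frac{|\bw|}{\alpha}+\rho+\omega_\ell=o(1),
\end{equation}
where
\[
\bw=\frac{\bv}{\beta}-\bu,\qquad
\omega_\ell(x)=\int_0^\ell\Big|\frac{\rho(x+t)}{\rho(x)}-1\Big|\,dt .
\]
\end{definition}

\noindent
The three summands in \eqref{eq:eps} are the three smallness conditions of
\cite{kt}. It does not matter whether \eqref{eq:eps} is required for one $\ell>0$ or
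for all (Lemma~\ref{lem:ell}). In \cite{kt}, \emph{minimal} means of minimal growth.
All we use of this is: if $(z,p_0z')=o(\alpha)$ for some solution $z$ of
$\tau_0z=Ez$, then $\bu=o(\alpha)$.

Put
\begin{equation}
B=\frac{\beta^2}{\beta'}\big(u_0^2\,\Delta q+(p_0u_0')^2\,\Delta p\big),
\end{equation}
and write $\ol f(x)=\frac1\ell\int_x^{x+\ell}f(t)\,dt$, suppressing the dependence
on $\ell$.

\begin{theorem}[{\cite[Thm.~2.8]{kt}}]\label{thm:main}
Let $E$ be admissible and let
\begin{equation}\label{eq:size}
\Delta q,\ \Delta p=O\Big(\frac{\beta'}{\alpha^2\beta^2}\Big).
\end{equation}
With respect to $\tau_0-E$, the expression $\tau_1-E$ is relatively oscillatory if
\begin{equation}\label{eq:osc}
\inf_{\ell>0}\limsup_{x\to\infty}\ol B(x)<-\frac14,
\end{equation}
and it is relatively nonoscillatory if
\begin{equation}\label{eq:nonosc}
\sup_{\ell>0}\liminf_{x\to\infty}\ol B(x)>-\frac14 .
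\end{equation}
\end{theorem}

For the borderline case, let $\log_j$ be the $j$-fold logarithm, $\log_0x=x$, and
\[
L_n(x)=\prod_{j=0}^n\log_jx,\qquad
Q_n(x)=-\frac14\sum_{j=0}^{n-1}\frac1{L_j(x)^2}.
\]
If $|\beta|\to\infty$, we set, for large $x$,
\begin{equation}
\Lambda_n=\frac{L_n(|\beta|)^2}{\beta^2},\qquad
B_n=\Lambda_n\big(\ol B-\beta^2Q_n(|\beta|)\big)
=\Lambda_n\Big(\ol B+\frac14\sum_{j=0}^{n-1}\frac1{\Lambda_j}\Big).
\end{equation}

\begin{theorem}\label{thm:scale}
Let $n\in\N_0$. In addition to the assumptions of Theorem~\ref{thm:main}, let
$|\beta|\to\infty$ and
\begin{equation}\label{eq:rate}
\Lambda_n\,\eps=o(1).
\end{equation}
Then both assertions of Theorem~\ref{thm:main} hold with $B_n$ in place of $\ol B$.
\end{theorem}

\noindent
This is \cite[Thm.~2.10]{kt} with the extra hypothesis \eqref{eq:rate}, which again
does not depend on $\ell$. For $n=0$ it is no restriction, since $\Lambda_0=1$. For
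every $n\ge1$ both assertions are false without an extra hypothesis, see
Examples~\ref{ex:1} and~\ref{ex:2}. We do not claim that \eqref{eq:rate} is the
weakest possible one. Periodic backgrounds have $\eps=O(1/x)$, so the scale of
\cite[Cor.~2.11]{kt} is unaffected:

\begin{corollary}\label{cor:per}
Let $p_0,q_0,r$ have a common period and let $E$ be an edge of the essential spectrum
of $\tau_0$. There is a constant $K\ne0$, given in \eqref{eq:K}, with the following
property. If $n\in\N_0$ and
\[
\Delta q=\frac1K\Big(Q_n+\frac{\mu}{L_n^2}\Big)+o\Big(\frac1{L_n^2}\Big),\qquad
\Delta p=o\Big(\frac1{L_n^2}\Big),
\]
then $\tau_1-E$ is relatively oscillatory with respect to $\tau_0-E$ for
$\mu<-\frac14$ and relatively nonoscillatory for $\mu>-\frac14$.
\end{corollary}

\section{Relative oscillation in moving coordinates}
\label{sec:relosc}

We need two facts about pairs of solutions. The first is the identity
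\begin{equation}\label{eq:dW}
W(u_0,u_1)'=\Delta q\,u_0u_1+\Delta p\,(p_0u_0')(p_1u_1'),
\end{equation}
which follows from the product rule and holds equally for $v_0$.

The second is that relative oscillation can be detected in other coordinates.
Identify $\R^2$ with $\C$ and let $\arg$ denote a continuous argument along a curve
avoiding $0$. Near a zero of $u_0$ the derivative $u_0'$ has the sign of
$p_0u_0'\neq0$, so $\bu$ crosses the imaginary axis only clockwise. Hence $u_0$ has
$-\frac1\pi\arg\bu(x)+O(1)$ zeros in $(a,x)$, and likewise for $u_1$. Relative
nonoscillation therefore means
\begin{equation}\label{eq:arg}
\arg\by-\arg\bu=O(1),
\end{equation}
which is also its definition by Pr\"ufer angles in \cite[Sect.~3]{kt}. The choice
of solutions is irrelevant, because the vectors of two solutions of one equation are
parallel either everywhere or nowhere.

\begin{lemma}\label{lem:frame}
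Let $T(x)$ be a continuous, invertible, real $2\times2$ matrix, defined for large
$x$, such that the first component of $T\bu$ is positive. Then \eqref{eq:arg} holds
if and only if $\arg T\by$ is bounded.
\end{lemma}

\begin{proof}
Changing the sign of the second row if necessary, assume $\det T>0$. Write
$Tz=Az+C\bar z$ with continuous complex $A,C$. Since $|A|^2-|C|^2=\det T>0$, the last
factor in $Tz=Az\,\big(1+\frac{C\bar z}{Az}\big)$ has positive real part. Thus
$\arg Tz=\arg A+\arg z+O(1)$ for $z=\by$ and for $z=\bu$. Subtract these two
relations and use $\arg T\bu=O(1)$.
\end{proof}

\section{Linear coordinates and the oscillation criteria}
\label{sec:proof}

We begin with the substitution. For a pair $(X,Y)$ we always write
$R=\sqrt{X^2+Y^2}$.

\begin{lemma}\label{lem:normal}
Let $E$ be admissible, assume \eqref{eq:size}, and fix $\ell>0$. There is a matrix
$T$ as in Lemma~\ref{lem:frame} such that $(X,Y)=T\by$ is absolutely continuous and
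\begin{equation}\label{eq:normal}
X'=\rho\,\big(Y+O(\eps R)\big),\qquad
Y'=\rho\,\big((\ol B+\tfrac14)X+O(\eps R)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $f,h\in\R^2$ let $\spr fh=\beta\,(\Delta q\,f_1h_1+\Delta p\,f_2h_2)$. By
\eqref{eq:size} the coefficients of this form are $O(\rho/\alpha^2)$, so
\begin{equation}\label{eq:form}
\spr\bu\bu=\rho B,\qquad B=O(1),\qquad
\spr\bu\bw=O(\rho\eps),\qquad \spr\bw\bw=O(\rho\eps).
\end{equation}
Since $\det(\bu,\bw)=1/\beta\neq0$, we may define $X$, $Z$, and $Y$ by
\begin{equation}\label{eq:coord}
|\beta|^{-1/2}\,\by=X\bu+Z\bw,\qquad Y=Z-\tfrac12X+gX,
\end{equation}
where
\[
g(x)=\frac1\ell\int_x^{x+\ell}(x+\ell-t)\,\rho(t)B(t)\,dt .
\]
The linear map $T:\by\mapsto(X,Y)$ is invertible and continuous in $x$, and the
first component of $T\bu$ is $|\beta|^{-1/2}>0$. As $B$ is bounded and
$\int_x^{x+\ell}|\rho(t)-\rho(x)|\,dt=\rho(x)\omega_\ell(x)$,
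\begin{equation}\label{eq:g}
g=O(\rho)=O(\eps),\qquad
g'=\ol{\rho B}-\rho B=\rho\,\big(\ol B-B+O(\eps)\big).
\end{equation}
In particular, $Z=O(R)$.

With $\gamma=\beta|\beta|^{-1/2}$, Cramer's rule gives
\[
Z=\gamma\,W(u_0,u_1),\qquad
X=\gamma\,\big(W(u_0,u_1)-\beta^{-1}W(v_0,u_1)\big).
\]
Differentiating by means of \eqref{eq:dW} and $\gamma'=\frac12\rho\gamma$, we obtain
\begin{equation}\label{eq:exact}
Z'=\tfrac12\rho Z+\spr{\bu}{X\bu+Z\bw},\qquad
X'=\rho\,(Z-\tfrac12X)-\spr{\bw}{X\bu+Z\bw}.
\end{equation}
By \eqref{eq:form} and \eqref{eq:g}, this yields the first equation in
\eqref{eq:normal} as well as
\[
(Z-\tfrac12X)'=\rho\,\big((B+\tfrac14)X+O(\eps R)\big),\qquad
(gX)'=\rho\,\big((\ol B-B)X+O(\eps R)\big).
\]
The sum of these two is the second equation in \eqref{eq:normal}.
\end{proof}

\noindent
The rotation of such a system is decided by a sign.

\begin{lemma}\label{lem:sign}
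Let $s,X,Y$ be absolutely continuous near $\infty$, with $s'>0$, $R>0$, and
\[
X'=s'\big(Y+o(R)\big),\qquad Y'=s'\big(VX+o(R)\big)
\]
for a real function $V$. Let $\varphi=\arg(X,Y)$.
\begin{enumerate}
\item[(i)] If $\liminf_{x\to\infty}V>0$, then $\varphi$ is bounded.
\item[(ii)] If $\limsup_{x\to\infty}V<0$ and $s\to\infty$, then $\varphi\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{align}
(XY)'&=s'\big(VX^2+Y^2+o(R^2)\big),\label{eq:prod}\\
R^2\varphi'=XY'-YX'&=s'\big(VX^2-Y^2+o(R^2)\big).\label{eq:rot}
\end{align}
In case (i), $XY$ is eventually strictly increasing by \eqref{eq:prod}, hence
eventually nonzero. So $(X,Y)$ eventually stays in one quadrant. In case (ii),
\eqref{eq:rot} gives $\varphi'\le-c\,s'$ near $\infty$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an $\ell$ for which the strict inequality in \eqref{eq:osc} or
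\eqref{eq:nonosc} holds, and apply Lemma~\ref{lem:sign} to \eqref{eq:normal} with
$s=\log|\beta|$ and $V=\ol B+\frac14$. By Lemma~\ref{lem:frame} this proves both
assertions, provided that $|\beta|\to\infty$ under \eqref{eq:osc}.

Otherwise the monotone function $\beta$ has a finite limit $\beta_\infty$, and
\[
\bv-\beta_\infty\bu=\beta\bw+(\beta-\beta_\infty)\bu=o(\alpha).
\]
Minimality gives $\bu=o(\alpha)$. Then $B=o(1)$ by \eqref{eq:size}, contradicting
\eqref{eq:osc}.
\end{proof}

\begin{remark}
(i). Minimality served only to obtain $|\beta|\to\infty$, and may be replaced by that
condition. Conversely, if $\beta$ is bounded, then $\varphi'=O(\rho)$ is integrable
by \eqref{eq:rot}, and relative oscillation is impossible. So nothing is lost by our
reading of the word \emph{minimal}.

(ii). The bounds on $\bu$ and $\bw$ enter only through the form $\spr\cdot\cdot$.
If $\Delta p=0$, Definition~\ref{def:adm} can thus be read for the first components
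alone, and if $\Delta q=0$ for the second components alone, as stated in \cite{kt}.
\end{remark}

The logarithmic scale requires only one more computation.

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Say that $(X,Y)$ has type $(s,V,\eta)$ if
\[
X'=s'\big(Y+O(\eta R)\big),\qquad Y'=s'\big(VX+O(\eta R)\big).
\]
If this holds and $s\to\infty$, make Euler's substitution
\[
\ti X=s^{-1/2}X,\qquad \ti Y=s^{1/2}Y-\tfrac12\ti X .
\]
Then $R=O(s^{1/2}\ti R)$, and differentiation gives
\[
\ti X'=\frac{s'}{s}\big(\ti Y+O(s\eta\ti R)\big),\qquad
\ti Y'=\frac{s'}{s}\big((s^2V+\tfrac14)\ti X+O(s^2\eta\ti R)\big).
\]
So $(\ti X,\ti Y)$ has type $(\log s,\,s^2V+\frac14,\,s^2\eta)$. The substitution is
invertible and multiplies the first coordinate by a positive function, so
Lemma~\ref{lem:frame} remains applicable.

Let $s_j=\log_j|\beta|$. By definition, $\Lambda_0=1$, $B_0=\ol B$, and
\[
\Lambda_j=s_j^2\Lambda_{j-1},\qquad B_j=s_j^2\,(B_{j-1}+\tfrac14),\qquad j\ge1.
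\]
Lemma~\ref{lem:normal} provides a pair of type $(s_1,B_0+\frac14,\eps)$, and $n$
substitutions turn it into one of type $(s_{n+1},B_n+\frac14,\Lambda_n\eps)$. In view
of \eqref{eq:rate}, Lemmas~\ref{lem:sign} and~\ref{lem:frame} finish the proof.
\end{proof}

\begin{remark}
The pointwise criteria at the bottom of the spectrum, \cite[Thms.~2.1 and~2.4]{kt},
follow in the same way with $g=0$. There $u_0>0$ and $\beta=v_0/u_0\to\infty$, so
$\bw=(0,1/v_0)$ and
\[
\rho^{-1}\spr\bu\bw=p_0v_0\,p_0u_0'\,\Delta p,\qquad
\rho^{-1}\spr\bw\bw=p_0\,\Delta p .
\]
These are the two quantities assumed there to be $o(1/\Lambda_n)$. Taking the sum of
their moduli for $\eps$, the identities \eqref{eq:exact} give \eqref{eq:normal} with
$B$ in place of $\ol B$. No bound on $B$ is needed, since Lemma~\ref{lem:sign}
allows unbounded $V$.
\end{remark}

\section{Appendix: On the admissibility conditions}
\label{sec:adm}

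The length $\ell$ is left unspecified in \cite[Def.~2.7]{kt}. The following lemma,
with $\kappa=1$ or $\kappa=1/\Lambda_n$, shows that the two possible readings agree.

\begin{lemma}\label{lem:ell}
Let $\kappa>0$ be nonincreasing near $\infty$. If $\omega_\ell=o(\kappa)$ for one
$\ell>0$, then this holds for every $\ell>0$.
\end{lemma}

\begin{proof}
As $\omega_\ell$ increases with $\ell$, it is enough to pass from $\ell$ to
$3\ell/2$. For a set of $\xi\in[x+\ell/2,x+\ell]$ of positive measure we have
$|\rho(\xi)/\rho(x)-1|\le2\omega_\ell(x)/\ell$. Covering $[x,x+3\ell/2]$ by
$[x,x+\ell]$ and $[\xi,\xi+\ell]$, we get
\[
\omega_{3\ell/2}(x)\le\omega_\ell(x)+\frac{\rho(\xi)}{\rho(x)}\,\omega_\ell(\xi)
+\ell\,\Big|\frac{\rho(\xi)}{\rho(x)}-1\Big|=o(\kappa(x)).\qedhere
\]
\end{proof}

Next we show that \eqref{eq:rate} cannot be omitted from Theorem~\ref{thm:scale} for
any $n\ge1$. In both examples $a=3$, $E=0$, $q_0=\Delta p=0$, and $u_0=\alpha=1$.
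Moreover, $\rho\sim1/x$, so that $\beta\to\infty$ and $\rho+\omega_\ell=o(1)$.

\begin{example}\label{ex:1}
Let $p_0=r=1$, $v_0=x$, $\beta=x\exp(1/\log x)$, and $\Delta q=-1/(4x^2)$. Then
$\rho=x^{-1}(1-(\log x)^{-2})$ and $\bw=(x/\beta-1,1/\beta)=o(1)$. Hence $E$ is
admissible, and \eqref{eq:size} holds. From $B=\beta\Delta q/\rho$ we find
\[
\ol B=-\frac14-\frac1{4\log x}+O\Big(\frac1{(\log x)^2}\Big).
\]
Since $\Lambda_j\ge(\log x)^2$ for $j\ge1$ and large $x$, it follows that
$B_n\to-\infty$. Nevertheless $u_1=\sqrt x$ has no zeros, so $\tau_1$ is relatively
nonoscillatory.
\end{example}

\begin{example}\label{ex:2}
Let $\rho=\frac1x\big(1+\frac{\sin x}{\log x}\big)$ and $\beta=\exp\int_3^x\rho$. Take
\[
p_0=\frac1{\beta'},\qquad r=\beta',\qquad v_0=\beta,\qquad
\Delta q=-\Big(\frac14+\sin x\Big)\frac{\beta'}{\beta^2}.
\]
Then $\tau_0=-d^2/d\beta^2$ and $\bw=(0,1/\beta)$. Hence $E$ is admissible, even with
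$\bv-\beta\bu=O(\alpha)$, and \eqref{eq:size} holds. For $\ell=2\pi$ we have
$\ol B=-\frac14$, so $B_n\ge0$. On the other hand, $X=u_1/\sqrt\beta$, as a function
of $s=\log\beta$, solves $X_{ss}+fX=0$ with $f=\sin x$, and
\[
\int_0^{s}f=\int_3^x\Big(\frac{\sin t}{t}+\frac{\sin^2t}{t\log t}\Big)dt\to+\infty .
\]
By Wintner's theorem \cite{win}, if $f$ is continuous and $\int_0^sf\to+\infty$, then
every solution of $X_{ss}+fX=0$ has infinitely many zeros. So $\tau_1$ is relatively
oscillatory.
\end{example}

\section{Appendix: Periodic backgrounds}
\label{sec:per}

Let $p_0,q_0,r$ have period $\ell$. We use one fact from Floquet theory: at an edge
of the essential spectrum, the monodromy matrix is similar to a nontrivial Jordan
block with eigenvalue $\lambda\in\{1,-1\}$ (see \cite[Ch.~12]{wd}).

\begin{proof}[Proof of Corollary~\ref{cor:per}]
By this fact there are solutions with $W(u_0,v_0)=1$ and
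\[
\bu(x+\ell)=\lambda\bu(x),\qquad
\bv(x+\ell)=\lambda\big(\bv(x)+c\,\ell\,\bu(x)\big)
\]
for some $c\ne0$. Replacing $u_0,v_0$ by $|c|^{1/2}u_0,|c|^{-1/2}v_0$, we may assume
$c=\pm1$. Take $\alpha=1$ and $\beta=cx$ for large $x$. Then $|\bu|$ and
$|\bv-\beta\bu|$ are periodic. Consequently $u_0$ is minimal and $\eps=O(1/x)$, which
gives \eqref{eq:rate} for all $n$. Set
\begin{equation}\label{eq:K}
K=\frac c\ell\int_a^{a+\ell}u_0(t)^2\,dt .
\end{equation}
The assumptions on $\Delta q$ and $\Delta p$ imply \eqref{eq:size} and
\[
B=\frac{c\,u_0^2}{K}\,f+o\Big(\frac1{\Lambda_n}\Big),\qquad
f=x^2Q_n(x)+\frac{\mu}{\Lambda_n}.
\]
The factor $c\,u_0^2/K$ is periodic with mean $1$, and $f'=O(1/x)$. Therefore
$\ol B=f+o(1/\Lambda_n)$, that is, $B_n\to\mu$. Now apply Theorem~\ref{thm:scale}.
\end{proof}

\end{document}
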